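\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\mf}{\mathcal{F}}
\newcommand{\mh}{\mathcal{H}}
\newcommand{\mt}{\mathcal{T}}
\newcommand{\ent}{\mathsf{H}}
\newcommand{\surp}{\operatorname{sp}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\begin{document}
\title{The lower tail of the maximum cut}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Large deviations, sparse random graphs, maximum cut, counting lemma, Parisi formula}
\subjclass[2020]{60F10, 05C80, 05C30, 82B44}

\begin{abstract}
We compute the lower tail of the maximum cut of a sparse random graph. For a uniformly random graph with $n$ vertices and $m\gg n$ edges, the maximum cut exceeds $m/2$ by at most $x$ times the typical amount with probability $x^{4m}e^{o(m)}$. Here $x\le 1$ may tend to zero, provided that the excess stays much larger than $m^{3/4}$. As applications, we count the graphs with a small maximum cut, and we find an explicit rate function for $G(n,p)$, with a phase transition at $x=1/e$. The proof rests on a counting lemma for signed subgraph counts that remains valid in the large deviation regime.
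\end{abstract}

\maketitle

\section{Introduction}

\subsection{A motivating example}
A random partition of the vertices of a graph $G$ into two parts cuts half of the edges on average. The \emph{surplus} $\surp(G)$ is the amount by which the best partition exceeds this. If $A$ is the adjacency matrix of $G$, then
\begin{equation}\label{surpdef}
\surp(G)=\frac14\max_{\sigma\in[-1,1]^n}\bigl(-\ip{\sigma}{A\sigma}\bigr).
\end{equation}
The maximum is attained on $\{-1,1\}^n$, since $A$ has zero diagonal. The least possible surplus of a graph with $m$ edges has order $\sqrt m$ \cite{edwards}.

Let $G(n,m)$ be a uniformly random graph with $m$ edges on the vertex set $[n]=\{1,\ldots,n\}$. Dembo, Montanari and Sen \cite{dms} found that when this graph is sparse and has large average degree, its surplus is close to
\[
s_*:=P_*\sqrt{mn/2}.
\]
The constant $P_*\approx 0.7632$ is the ground state energy of the Sherrington--Kirkpatrick model,
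\begin{equation}\label{pstar}
P_*:=\lim_{n\to\infty} n^{-3/2}\,\ee\max_{\sigma\in\{-1,1\}^n}\sum_{u<v}g_{uv}\sigma_u\sigma_v,
\end{equation}
where the $g_{uv}$ are independent standard Gaussians. It is given by the Parisi formula \cite{tal1}.

Fix $x<1$. How likely is it that the surplus is at most $xs_*$? The surplus can be \emph{raised} by a constant factor at a cost of $e^{-O(n)}$, by planting a single good cut. To lower it, one has to spoil all good cuts at once. Martingale concentration bounds the probability by $e^{-cn}$, and we know of no better bound in the literature. In the other direction, one can put all the edges inside a set of $x^2n$ vertices. This multiplies the surplus by $x$, and it has probability about $x^{4m}$. We will show that this construction is optimal.

\subsection{Goal of the paper}
Chatterjee and Dembo \cite{cd} asked when the large deviations of a nonlinear function of independent Bernoulli variables are explained by a change of the individual success probabilities. They proved that this is so for smooth functions whose gradient has low complexity, and in this way carried the theory of \cite{cv} from dense to sparse graphs. Their work was followed by sharper general theorems \cite{eldan, aug1, cookdembo}, and by a detailed understanding of the upper tails \cite{hms, cahms} and lower tails \cite{ks, kp, hl} of subgraph counts.

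The variational formula of \cite{cd} evaluates the function at the matrix of edge probabilities. For the surplus this loses everything. At the constant matrix the right side of \eqref{surpdef} is $o(s_*)$, so the formula would assign no cost to the lower tail. The surplus is produced by the fluctuations of the adjacency matrix around its mean, which graph limits in the cut metric discard. Our goal is to control these fluctuations under an arbitrary conditioning of probability $e^{-O(m)}$, with enough precision to compute a maximum over the cube. This is a version of the request in \cite{cd} for a sparse regularity theory that is strong enough for large deviations.

The closest earlier result is Augeri's large deviation principle for the spectral measure of sparse Wigner matrices with degree much larger than $\log n$ \cite{aug2}. There too the deviations come from a change in the variances of the entries. However, the maximum cut is not a function of the spectrum.

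\subsection{The main result}
Asymptotic statements refer to arbitrary sequences of parameters with $n\to\infty$, and $a\ll b$ means that $a/b\to0$.

\begin{thm}\label{mainthm}
Suppose that $m\gg n$ and $m^{3/4}\ll s\le s_*$. Then
\[
\pp\bigl(\surp(G(n,m))\le s\bigr)=\Bigl(\frac{s}{s_*}\Bigr)^{4m}e^{o(m)}.
\]
\end{thm}

For $s=xs_*$ with $x$ fixed, the hypotheses say only that $n\ll m\ll n^2$. The degree may grow, and the density may decay, arbitrarily slowly. The ratio $s/s_*$ may also be a negative power of $n$. The logarithm of the probability then has order $m\log n$, and it is still determined up to $o(m)$. For fixed $x$ we also identify the degrees of the conditioned graph.

\begin{thm}\label{structthm}
Let $n\ll m\ll n^2$ and fix $x\in(0,1]$. Condition $G(n,m)$ to have surplus at most $xs_*$. Then with probability tending to one, there is a set of $(x^2+o(1))n$ vertices, each of degree $(1+o(1))2m/(x^2n)$, that spans all but $o(m)$ edges.
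\end{thm}

\subsection{Application to counting graphs}
Theorem \ref{mainthm} has a form in which the number of vertices does not appear.

\begin{thm}\label{countthm}
Let $m\to\infty$ and $m^{3/4}\ll s\ll m/\log m$. Up to isomorphism, the number of graphs with $m$ edges, no isolated vertices and surplus at most $s$ is
\[
\biggl((1+o(1))\,\frac{2e\,s^4}{P_*^4\,m^3}\biggr)^m.
\]
\end{thm}

The exponent $3/4$ cannot be lowered. If $s=cm^{3/4}$ with $c$ small, then the displayed quantity tends to zero, although graphs with surplus $O(\sqrt m)$ exist.

\subsection{Application to the binomial random graph}
In $G(n,p)$ the surplus can also be lowered by using fewer edges. The competition between the two mechanisms leads to a phase transition.

\begin{thm}\label{gnpthm}
Let $n^{-1}\ll p\ll1$ and fix $x\in(0,1]$. Then
\[
\log\pp\Bigl(\surp(G(n,p))\le x\,\frac{P_*}{2}\,n^{3/2}p^{1/2}\Bigr)=-(J(x)+o(1))\frac{n^2p}{2},
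\]
where
\[
J(x)=\begin{cases}1-x^2+2x^2\log x&\text{if } x\ge 1/e,\\ 1-3e^{-2/3}x^{4/3}&\text{if } x\le 1/e.\end{cases}
\]
\end{thm}

In both cases the rate is the relative entropy of a product measure, as in the picture proposed in \cite{cd}. For $x\ge1/e$ this measure is $G(n,x^2p)$. For $x<1/e$ the symmetry between the vertices is broken: edges have probability $e^{-2}p$ inside a set of $(ex)^{2/3}n$ vertices, and probability zero elsewhere.

\subsection{A counting lemma for large deviations}
Write $d_v$ for the degree of a vertex $v$. Shearer \cite{shearer} proved that triangle-free graphs have surplus at least $c\sum_v\sqrt{d_v}$. The main step towards Theorem \ref{mainthm} is that this inequality holds with the constant $P_*/2$ for all sparse graphs outside a superexponentially small set.

\begin{thm}\label{degthm}
Let $n\ll m\ll n^2$. For any fixed $\ep,K>0$ and all large $n$,
\[
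\pp\Bigl(\surp(G(n,m))<\frac{P_*}{2}\sum_{v}\sqrt{d_v}-\ep\sqrt{mn}\Bigr)\le e^{-Km}.
\]
\end{thm}

For regular graphs of large degree with few short cycles, the corresponding bound is due to El Alaoui, Montanari and Sellke \cite{ams}, who built on the algorithm of Montanari \cite{mon}. Both papers assume that the Sherrington--Kirkpatrick model has no overlap gap. This was recently proved by Lopatto \cite{lopatto} at positive temperature and by Chen \cite{chen} at zero temperature. The results of \cite{mon, lopatto} are the only deep inputs to our proofs, and they enter through Lemma \ref{parisi}.

The graphs in Theorem \ref{degthm} can have irregular degrees, very many short cycles, and an unbounded number of outlying eigenvalues. We replace the absence of short cycles by cancellation in signed counts, as follows.

Call a finite multigraph \emph{Eulerian} if it is connected and all its degrees are even. Loops are allowed. A \emph{doubled tree} is obtained from a tree, possibly a single vertex, by replacing each edge with two parallel edges. For a multigraph $H$, a symmetric $n\times n$ matrix $M$, and weights $f_a:[n]\to[-1,1]$ indexed by the vertices $a$ of $H$, let
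\begin{equation}\label{injdef}
\inj(H,M,f):=\sum_{\substack{\phi:V(H)\to[n]\\ \text{injective}}}\ \prod_{a\in V(H)}f_a(\phi(a))\prod_{ab\in E(H)}M_{\phi(a)\phi(b)}.
\end{equation}
Let $[M]_H:=\sup_f|\inj(H,M,f)|$. We say that a sequence $M=M_n$ of symmetric matrices with zero diagonal is \emph{treelike} if $\max_{i,j}|M_{ij}|\to0$ and
\[
[M]_H=o(n)\quad\text{for every Eulerian $H$ that is not a doubled tree.}
\]
Let $\|\cdot\|_F$ denote the Frobenius norm. The next theorem serves as both a regularity lemma and a counting lemma.

\begin{thm}\label{regthm}
Let $n\ll m\ll n^2$, let $d=2m/n$, and fix $K>0$. For each $n$ let $\mf_n$ be a set of graphs with $\pp(G(n,m)\in\mf_n)\ge e^{-Km}$. Then there are graphs in $\mf_n$ with $m$ edges and adjacency matrices $A=A_n$, and a treelike sequence $M$, such that $\|d^{-1/2}A-M\|_F^2=o(n)$.
\end{thm}

An error of this size can have a huge effect on individual cuts. The next theorem shows that it cannot push the maximum below the Parisi value.

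\begin{thm}\label{detthm}
Let $M$ be a treelike sequence, and let $r_i$ be the Euclidean length of its $i$th row. Suppose that for some fixed $\delta>0$, every $r_i$ is either zero or in $[\delta,1/\delta]$. Then for any symmetric matrices $B$ with $\|B-M\|_F^2=o(n)$,
\[
\max_{\sigma\in[-1,1]^n}\ip{\sigma}{B\sigma}\ge 2P_*\sum_{i=1}^n r_i-o(n).
\]
\end{thm}

\subsection{Open problems}
Our method does not reach the following questions.
\begin{enumerate}
\item Count the graphs with $m$ edges and surplus at most $cm^{3/4}$. This is the scale of dense random graphs.
\item Find the analogue of Theorem \ref{mainthm} for random Max-$k$-XORSAT with $k\ge3$. Message passing is not expected to reach the optimum there, so Theorem \ref{detthm} would need a different proof.
\item Find the lower tail of the maximum cut for random regular graphs of large degree, where the degrees cannot be changed.
\end{enumerate}

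\section{Proof sketch}
Take a uniformly random graph from a family of probability $e^{-Km}$, and reveal its edges in random order. By the chain rule for entropy, the next edge usually has conditional probability at most a slowly growing multiple of $1/\binom n2$. (The chain rule is also the starting point of \cite{ks}.) Discard the edges for which this fails, and subtract from each step its conditional mean. The result is a matrix martingale whose final value is close to the adjacency matrix in Frobenius norm.

Now follow $\inj(H,M,f)$ along this martingale. The first order terms are concentrated well enough for a union bound over all weights $f$. The second order terms come from pairs of parallel edges of $H$. They are negligible unless deleting the pair disconnects $H$, and in that case we use induction. Only doubled trees survive. This gives Theorem \ref{regthm}.

For Theorem \ref{detthm}, put independent Gaussians on the vertices and propagate them through $M$ along trees, normalizing by $r_i$ at each vertex. We use only odd polynomials of the Gaussians, so all moments are sums over Eulerian multigraphs. Every vertex then sees the same Gaussian limit, whatever its degree, and vertex $i$ contributes to the energy in proportion to $r_i$. The resulting random vector $\sigma$ has a covariance matrix of Frobenius norm $O(\sqrt n)$. Hence replacing $M$ by $B$ changes its expected energy by only $o(n)$.

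These two theorems give Theorem \ref{degthm}, which reduces Theorem \ref{mainthm} for fixed $x$ to counting graphs with given degrees. When $x\to0$, we must also show that vertices of low degree carry little entropy. For this we expose the vertices in order of increasing degree, and use a Riesz product to turn every unpredictable edge into surplus.

Sums like \eqref{injdef} are the basic objects of Male's theory of traffics \cite{male}. Tree expansions of message passing go back to \cite{blm}. The Gaussian description of tree polynomials in Section \ref{detsec} is that of Jones and Pesenti \cite{jp} for Wigner matrices; see \cite{wzf, gjkp} for other classes of matrices.

Below, $\|\cdot\|$ and $\|\cdot\|_1$ are the operator and trace norms of a matrix, $\ip{A}{B}=\sum_{i,j}A_{ij}B_{ij}$, and $N=\binom n2$.

\section{Proof of Theorem \ref{regthm}}
We begin with a deterministic bound. More general bounds of this kind are in \cite{ms}, but the Eulerian case has a short proof.

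\begin{lmm}\label{euler}
Let $H$ be Eulerian, with a symmetric matrix $A^e$ for each edge $e$, and weights $f_a$ with values in $[-1,1]$. Let $\phi$ range over the maps $V(H)\to[n]$ that take different values on some prescribed pairs of vertices. Then for any edge $e_0$,
\[
\Bigl|\sum_\phi\prod_a f_a(\phi(a))\prod_{e=ab}A^e_{\phi(a)\phi(b)}\Bigr|\le C_H\|A^{e_0}\|_1\prod_{e\ne e_0}\|A^e\|.
\]
\end{lmm}
\begin{proof}
Identifying vertices keeps a multigraph Eulerian. So by inclusion and exclusion we may assume that no pairs are prescribed. Let $a_0,e_1,a_1,\ldots,e_h,a_h=a_0$ be an Euler tour. The sum is over sequences $(i_0,\ldots,i_{h-1})$ with $i_j=i_k$ whenever $a_j=a_k$. For each such pair $j<k$, take an independent uniform vector $\omega\in\{-1,1\}^n$ and write $1_{\{i_j=i_k\}}=\ee\,\omega_{i_j}\omega_{i_k}$. The sum becomes $\ee\tr(\Theta_0A^{e_1}\Theta_1\cdots\Theta_{h-1}A^{e_h})$, where the $\Theta_j$ are random diagonal matrices with entries in $[-1,1]$. The bound follows.
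\end{proof}

We may assume that all graphs in $\mf_n$ have vertex set $[n]$ and $m$ edges. Choose one uniformly, let $A$ be its adjacency matrix, and list its edges in uniformly random order as $e_1,\ldots,e_m$. Let $\mu_t$ be the conditional law of $e_t$ given $e_1,\ldots,e_{t-1}$. By the chain rule, for large $n$,
\[
\sum_{t=1}^m\ee\log\frac1{\mu_t(e_t)}=\log(|\mf_n|\,m!)\ge m\log N-(K+1)m.
\]
The negative part of $\log(N\mu_t(e_t))$ has expectation at most $1$, because $y\log(1/y)\le1$. Let $L:=\min\{\log d,(N/m)^{1/2}\}$, so that $L\to\infty$ and $\rho:=Lm/N\to0$. Markov's inequality gives
\begin{equation}\label{discard}
\sum_{t=1}^m\pp(\mu_t(e_t)>L/N)\le\frac{(K+2)m}{\log L}=o(m).
\end{equation}
Let $E_e$ be the adjacency matrix of the single edge $e$, and define
\[
D_t:=E_{e_t}1_{\{\mu_t(e_t)\le L/N\}},\qquad Q_t:=\ee(D_t\mid e_1,\ldots,e_{t-1}),
\]
\[
M^{t}:=d^{-1/2}\sum_{j\le t}(D_j-Q_j),\qquad M:=M^m.
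\]
The entries of $Q_t$ lie in $[0,L/N]$ and sum to at most $2$. Hence the entries of $M$ are at most $d^{-1/2}$ in absolute value, and $\|\sum_tQ_t\|_F^2\le2\rho m$. Together with \eqref{discard}, this shows that
\begin{equation}\label{frob}
\ee\|d^{-1/2}A-M\|_F^2=o(m/d)=o(n).
\end{equation}

We claim that $[M]_H/n\to0$ in probability for every Eulerian $H$ that is not a doubled tree. If $H$ has a loop then $[M]_H=0$, so assume that it has none. By passing to subsequences, it suffices to treat the following two cases.

\begin{lmm}\label{smalld}
The claim holds if $d\le\exp(\sqrt{\log n})$.
\end{lmm}
\begin{proof}
Let $D=\sum_tD_t$, a matrix of zeros and ones. For $j\ge1$ we have $|M_{uv}|^j\le2^jd^{-j/2}(D_{uv}+\rho)$. Any $k$ distinct pairs all appear in $D$ with probability at most $m^k(L/N)^k=\rho^k$. Suppose that $H$ has $l$ vertices and $h$ edges, and that its underlying simple graph has $k$ edges. Since $\rho=Ld/(n-1)$,
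\[
\ee[M]_H\le C_Hn^l\rho^kd^{-h/2}\le C_H'n^{l-k}L^kd^{k-h/2}.
\]
If $k\ge l$, this is $n^{o(1)}$. Otherwise the underlying graph is a tree. All multiplicities are then even and one of them is at least $4$, so $h/2\ge k+1$. The bound is then $O(nL^k/d)=o(n)$.
\end{proof}

\begin{lmm}\label{larged}
The claim holds if $d>\exp(\sqrt{\log n})$.
\end{lmm}
\begin{proof}
Write $X\lesssim Y$ if $X\le(\log n)^CY$ for large $n$, with $C$ depending only on $H$. Note that $L\lesssim 1$, and that every positive power of $d$ dominates every power of $\log n$.

The increments of the martingale $M^t$ have norm at most $2d^{-1/2}$. The conditional mean of $D_t^2$ is diagonal, with entries at most $(n-1)L/N$. So the predictable quadratic variation of $M^t$ has norm at most $L$. By the matrix Freedman inequality \cite[Theorem 1.2]{tropp}, $\max_t\|M^t\|\le(\log n)^2$ with probability tending to one. Set $D_t=Q_t=0$ after the first time that this bound fails. We may therefore assume that always
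\begin{equation}\label{norms}
\|M^t\|\lesssim1,\qquad\|D_t\|_1,\ \|Q_t\|_1\le2,\qquad\|Q_t\|\le\|Q_t\|_F\lesssim n^{-1}.
\end{equation}

Lemma \ref{euler} now has two consequences for any fixed Eulerian $H'$. First, $[M^t]_{H'}\lesssim n$, since $\|M^t\|_1\lesssim n$. Second, fix vertices $a,b$ of $H'$, and let $R(u,v)$ be the part of $\inj(H',M^t,f)$ in which $\phi(a)=u$ and $\phi(b)=v$. Then
\begin{equation}\label{pinned}
\|R\|_F^2\lesssim n,
\end{equation}
because $\|R\|_F^2$ is a sum as in Lemma \ref{euler}, for two copies of $H'$ glued at $a$ and $b$.

We prove, by induction on the number of edges of $H$, that with probability tending to one,
\begin{equation}\label{induct}
\max_{t\le m}\,[M^t]_H\lesssim nd^{-1/4}.
\end{equation}
Since \eqref{injdef} is linear in each $f_a$, it is enough to consider the $2^{n|V(H)|}$ choices of $f$ with values in $\{-1,1\}$. Fix one, and expand
\[
\inj(H,M^t,f)-\inj(H,M^{t-1},f).
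\]
Each term has a nonempty set $I$ of edges that carry $d^{-1/2}D_t$ or $-d^{-1/2}Q_t$, while the other edges carry $M^{t-1}$. We divide the terms into four kinds, and apply Lemma \ref{euler} and \eqref{norms} to each.

\smallskip
(i) \emph{Terms with $|I|=1$.} These add up to $d^{-1/2}\ip{\Gamma_t}{D_t-Q_t}$, where $\Gamma_t$ is a predictable symmetric matrix with $|\ip{\Gamma_t}{B}|\lesssim\|B\|_1$ for all symmetric $B$. Thus $\|\Gamma_t\|\lesssim1$ and $\|\Gamma_t\|_F^2\lesssim n$. We obtain a martingale difference of size $\lesssim d^{-1/2}$, with conditional variance at most
\[
\frac{L}{dN}\sum_e\ip{\Gamma_t}{E_e}^2\lesssim\frac1{dn}.
\]

(ii) \emph{Terms with $|I|\ge2$ that contain $Q_t$.} Use the operator norm for one copy of $Q_t$ and the trace norm for another edge of $I$. Each term is $\lesssim1/(dn)$. Since $m=dn/2$, the sum over $t$ is $\lesssim1$.

(iii) \emph{Terms with $|I|\ge3$ that contain only $D_t$.} Each is $\lesssim d^{-3/2}$, so the sum over $t$ is $\lesssim nd^{-1/2}$.

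(iv) \emph{Terms with $|I|=2$ that contain only $D_t$.} Since $\phi$ is injective, such a term vanishes unless $I$ consists of two parallel edges, say between $a$ and $b$. It then equals
\begin{equation}\label{second}
d^{-1}\ip{R_t}{D_t}=d^{-1}\ip{R_t}{D_t-Q_t}+d^{-1}\ip{R_t}{Q_t},
\end{equation}
where $R_t(u,v)$ is the part of $\inj(H-I,M^{t-1},f)$ with $\phi(a)=u$ and $\phi(b)=v$. The left side is always $\lesssim d^{-1}$ in absolute value. So the first term on the right is a martingale difference of size $\lesssim d^{-1}$.

\smallskip
The martingale differences in (i) and (iv) have size $\lesssim d^{-1/2}$ and total conditional variance $\lesssim n/d$. By Freedman's inequality \cite{freedman}, the probability that some partial sum exceeds $nd^{-1/4}$ in absolute value is at most $2\exp(-nd^{1/4}/(\log n)^C)$. This allows a union bound over $f$.

It remains to bound the last term of \eqref{second}. If $H-I$ is connected, then it is Eulerian, and \eqref{norms} and \eqref{pinned} give $|\ip{R_t}{Q_t}|\lesssim n^{-1/2}$.

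Otherwise $H-I$ has two Eulerian components $H_1\ni a$ and $H_2\ni b$. At least one of them, say $H_1$, is not a doubled tree. Let $h_1(u)$ be the part of $\inj(H_1,M^{t-1},f)$ with $\phi(a)=u$, and define $h_2(v)$ in the same way. Then
\[
R_t(u,v)=h_1(u)h_2(v)-R'_t(u,v),
\]
where $R_t'$ collects the pairs of embeddings whose images intersect. Each pattern of intersection glues $H_1$ and $H_2$ into a single Eulerian multigraph, so $\|R'_t\|_F\lesssim\sqrt n$ by \eqref{pinned}. Absorbing signs into the weights, we have $\sum_u|h_1(u)|\le[M^{t-1}]_{H_1}$ and $\sum_v|h_2(v)|\lesssim n$. Since the entries of $Q_t$ are at most $L/N$,
\[
|\ip{R_t}{Q_t}|\lesssim n^{-1}[M^{t-1}]_{H_1}+n^{-1/2}.
\]
Divide by $d$, sum over $t\le dn/2$, and apply the induction hypothesis to $H_1$. In both cases the total is $\lesssim nd^{-1/4}+\sqrt n\lesssim nd^{-1/4}$. This proves \eqref{induct}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{regthm}]
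List the Eulerian multigraphs that are not doubled trees as $H_1,H_2,\ldots$. By \eqref{frob} and the last two lemmas, the random variable
\[
\frac1n\|d^{-1/2}A-M\|_F^2+\sum_{k\ge1}2^{-k}\min\Bigl\{1,\frac{[M]_{H_k}}{n}\Bigr\}
\]
has expectation $o(1)$. For each $n$, choose an outcome for which it is at most its expectation.
\end{proof}

\section{Proof of Theorem \ref{detthm}}\label{detsec}
The following lemma contains what we need from the theory of spin glasses.

\begin{lmm}[\cite{mon, lopatto}]\label{parisi}
Let $W$ be a standard Brownian motion. For any $\ep>0$ there are $q\in(0,1]$ and a progressively measurable process $(a_t)_{t\le q}$, unchanged when $W$ is replaced by $-W$, such that
\[
\ee a_t^2=1\ \text{ for all } t\le q,\qquad\Bigl|\int_0^qa_t\,dW_t\Bigr|\le1,\qquad\int_0^q\ee a_t\,dt\ge P_*-\ep.
\]
\end{lmm}
\begin{proof}
Let $\mu$ be the Parisi measure at inverse temperature $\beta>1$, and write $\mu(t)=\mu([0,t])$. Let $\Phi$ and $X$ solve
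\begin{gather*}
\partial_t\Phi+\tfrac12\beta^2\bigl(\partial_x^2\Phi+\mu(t)(\partial_x\Phi)^2\bigr)=0,\qquad\Phi(1,x)=\log(2\cosh x),\\
dX_t=\beta^2\mu(t)\partial_x\Phi(t,X_t)\,dt+\beta\,dW_t,\qquad X_0=0.
\end{gather*}
Put $a_t=\beta\partial_x^2\Phi(t,X_t)$. This has the required symmetry, because $\Phi$ is even in $x$. By \cite[Theorem 1.1]{lopatto}, the support of $\mu$ is an interval $[0,q]$. Under this hypothesis it is shown in \cite[Section 3]{mon} that for $t\le q$,
\[
\int_0^ta_u\,dW_u=\partial_x\Phi(t,X_t)\in[-1,1],\qquad\ee a_t^2=1,\qquad\ee a_t=\beta\int_t^1\mu(u)\,du.
\]
Therefore
\[
\int_0^q\ee a_t\,dt=\frac\beta2\Bigl(1-\int u^2\,d\mu(u)\Bigr)-\frac\beta2(1-q)^2.
\]
The first term is the derivative in $\beta$ of the limiting free energy \cite{tal2}. The free energy is convex and differs from $\beta P_*$ by a bounded amount, so this term tends to $P_*$ as $\beta\to\infty$. The second term tends to zero, because $\beta(1-q)=\ee a_q\le1$.
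\end{proof}

Let $\mt$ be the set of finite rooted trees, up to isomorphism, in which every vertex has either no children or an odd number of children. Each such tree has an odd number of leaves. Let $\bullet\in\mt$ be the single vertex. For $\tau\in\mt$, let $\alpha(\tau)$ be the number of automorphisms that fix the root, and let $\tau^+$ be obtained by attaching a new root above the old one.

Let $(Z_\tau)_{\tau\in\mt}$ be independent centered Gaussians with variances $\alpha(\tau)$. Let $\mh$ be the Hilbert space of odd square integrable functions of these variables. If the root of $\tau\ne\bullet$ has $k_\kappa$ children with subtree $\kappa$, define
\[
Y_\tau:=\prod_\kappa\alpha(\kappa)^{k_\kappa/2}\operatorname{He}_{k_\kappa}\bigl(Z_\kappa/\sqrt{\alpha(\kappa)}\bigr),
\]
where $\operatorname{He}_k$ is the monic Hermite polynomial of degree $k$. Note that $Y_{\tau^+}=Z_\tau$. The $Y_\tau$ form an orthogonal basis of $\mh$, and $\ee Y_\tau^2=\prod_\kappa k_\kappa!\,\alpha(\kappa)^{k_\kappa}=\alpha(\tau)$. Therefore
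\[
SY_\tau:=Z_\tau\qquad(\tau\ne\bullet)
\]
defines an isometry $S:\mh\to\mh$. Its range consists of linear functions of the Gaussians that are orthogonal to $Z_\bullet$. The next lemma is Montanari's iteration \cite{mon}, written in terms of $S$.

\begin{lmm}\label{goodF}
For any $\ep>0$ there is a smooth odd function $F$ of finitely many $Z_\tau$, with bounded gradient, such that $|F|\le1$ and $\ip{F}{SF}\ge P_*-\ep$.
\end{lmm}
\begin{proof}
Take $a$ from Lemma \ref{parisi}. Divide $[0,q]$ into $k$ intervals of length $\Delta$, where $k$ is a large power of $2$, and let $G_1,\ldots,G_k$ be the increments of $W$ divided by $\sqrt\Delta$. Project $a$, in $L^2(dt\times\pp)$, onto the processes whose value on the $j$th interval is a function $h_j$ of $G_1,\ldots,G_{j-1}$. The $h_j$ are even, and the projections converge to $a$ as $k\to\infty$. Since $\ee a_t^2=1$, they still converge if each $h_j$ is normalized so that $\ee h_j^2=1$. (If $h_j=0$, replace it by $1$.) So for large $k$, the variable
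\[
U:=\sqrt\Delta\sum_{j=1}^kh_j(G_1,\ldots,G_{j-1})\,G_j
\]
is within $\ep$ in $L^2$ of its truncation to $[-1,1]$, and $\Delta\sum_{j=2}^k\ee h_j\ge P_*-2\ep$.

We now realize these variables inside $\mh$, by setting $G_1=Z_\bullet$ and $G_{j+1}=S(h_jG_j)$. Suppose that $G_1,\ldots,G_j$ are orthonormal linear functions, so that they are independent standard Gaussians. Then $h_1G_1,\ldots,h_jG_j$ are odd and orthonormal. Hence $G_1,\ldots,G_{j+1}$ are again orthonormal linear functions. With this choice $SU=\sqrt\Delta\sum_{j=1}^kG_{j+1}$, and so
\[
\ip{U}{SU}=\Delta\sum_{j=2}^k\ee h_j\ge P_*-2\ep.
\]
Truncate $U$ to $[-1,1]$, take the conditional expectation given a large finite set of the $Z_\tau$, and apply the Ornstein--Uhlenbeck semigroup for a short time. This gives a function $F$ of the required form with $\|F-U\|_{L^2}\le2\ep$. Since $\ep$ is arbitrary, the lemma follows.
\end{proof}

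Now let $M$ be as in Theorem \ref{detthm}, and let $V=\{i:r_i>0\}$. The theorem is trivial if $|V|=o(n)$. By passing to subsequences, we may therefore assume that $|V|/n$ is bounded away from zero. Let $g_1,\ldots,g_n$ be independent standard Gaussians. For $\tau\ne\bullet$ and $i\in V$, define
\[
y_\tau(i):=\sum_\phi\ \prod_{a\to b}\frac{M_{\phi(a)\phi(b)}}{r_{\phi(a)}}\prod_{\text{leaves } c}g_{\phi(c)}.
\]
Here $\phi$ ranges over the injective maps from $\tau$ to $V$ that send the root to $i$, and $a\to b$ ranges over the edges of $\tau$, directed from parent to child. Put $y_\tau(i)=0$ for $i\notin V$, and let $z_\tau:=y_{\tau^+}$ for $\tau\in\mt$. All of these are odd polynomials in $g$.

\begin{lmm}\label{moments}
The following hold for fixed trees in $\mt\setminus\{\bullet\}$. The gradients in \textup{(c)} are taken with respect to $g$.
\begin{enumerate}
\item[(a)] $\sum_{i\in V}\bigl|\ee\, y_{\tau_1}(i)\cdots y_{\tau_k}(i)-\ee\, Y_{\tau_1}\cdots Y_{\tau_k}\bigr|=o(n)$.
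\item[(b)] $\ee\ip{y_\tau}{My_\kappa}=\bigl(\ip{Y_\tau}{SY_\kappa}+\ip{SY_\tau}{Y_\kappa}\bigr)\sum_ir_i+o(n)$.
\item[(c)] $\sum_i\ee\bigl(\sum_j\ip{\nabla y_\tau(i)}{\nabla y_\kappa(j)}^2\bigr)^2=O(n)$.
\item[(d)] If $w(i)=y_{\tau_1}(i)\cdots y_{\tau_k}(i)$ with $k$ odd, then $\ee|Mw|^2=O(n)$.
\end{enumerate}
\end{lmm}
\begin{proof}
Let $\Gamma$ be a connected multigraph with bounded deterministic weights $f_a$, and consider
\begin{equation}\label{diagram}
\ee\sum_\phi\prod_af_a(\phi(a))\prod_{ab\in E(\Gamma)}M_{\phi(a)\phi(b)}\prod_{c\text{ of odd degree}}g_{\phi(c)},
\end{equation}
where $\phi$ takes different values on some prescribed pairs. Group the maps $\phi$ according to the partition of $V(\Gamma)$ into fibers. The expectation of the Gaussian product depends only on this partition. It vanishes unless each block contains an even number of vertices of odd degree, that is, unless the quotient multigraph is Eulerian. A quotient that is a doubled tree contributes $O(n)$, as one sees by summing over one leaf at a time and using $r_i\le1/\delta$. Any other quotient contributes $o(n)$, uniformly in the weights, because $M$ is treelike. In particular, \eqref{diagram} is $O(n)$.

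The quantities in (c) and (d) are finite sums of expressions \eqref{diagram}, with the factors $1_V(i)/r_i$ included in the weights. In (c), each inner product glues two trees at a leaf, which then has degree two and carries no Gaussian, and the roots are glued in groups of two or four. In (d), there are two groups of $k$ trees, and the common root of each group receives one more edge. In both cases the multigraph is connected, and its vertices of odd degree are exactly those that carry a Gaussian. This proves (c) and (d).

In (a), both expectations vanish if $k$ is odd. If $k$ is even, glue the trees at their roots, and give the root the sign of the difference as an additional weight. Consider a partition whose quotient is a doubled tree. Each $\tau_j$ embeds in the underlying rooted tree, and each edge of that tree is covered by exactly two of the $\tau_j$. A tree that covers an edge also covers the path from it to the root. So the same two trees cover all edges of any given branch at the root. It follows that such a partition is the same thing as a pairing of the branches at the roots of $\tau_1,\ldots,\tau_k$, with no pair inside a single $\tau_j$, together with an isomorphism for each pair. By the Wick formula for products of Hermite polynomials \cite[Theorem 3.12]{janson}, the number of these partitions is $\ee\, Y_{\tau_1}\cdots Y_{\tau_k}$.

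For each of them the Gaussian factor is $1$. The remaining sum, with the root at $i$, is the probability that a tree-indexed Markov chain started at $i$, with transition probabilities $M_{uv}^2/r_u^2$, takes distinct values. This is $1-o(1)$ uniformly in $i\in V$, since the transition probabilities tend to zero uniformly. This proves (a).

In (b), $\Gamma$ consists of $\tau$, $\kappa$ and an edge joining their roots. In a quotient that is a doubled tree, this edge is parallel to exactly one edge of $\tau$ or of $\kappa$. Suppose that it is an edge of $\tau$. This double edge separates the quotient into two sides, and $\kappa$ lies entirely on one side. Any other branch of $\tau$ would lie on the other side and be covered only once. So $\tau$ has just one branch, and the subtree below it has the same image as $\kappa$. Thus $\tau=\kappa^+$, and there are $\alpha(\kappa)=\ip{Y_\tau}{SY_\kappa}$ such partitions. By the Markov chain argument, each contributes
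\[
(1-o(1))\sum_{i,j\in V}\frac{M_{ij}^2}{r_i}=\sum_ir_i+o(n).
\]
The case of an edge of $\kappa$ gives the other term.
\end{proof}

Fix $F$ from Lemma \ref{goodF}. Let $Z$ be the finite vector of Gaussians on which it depends, and let $z(i)$ be the corresponding vector of the $z_\tau(i)$. For a smooth odd function $\Psi$ of $Z$ whose gradient grows at most polynomially, let $C(\Psi)$ be the matrix with entries $\ee\,\Psi(z(i))\Psi(z(j))$.

\begin{lmm}\label{cov}
There is a constant $C_0$, not depending on $\Psi$, such that
\[
\limsup_{n\to\infty}n^{-1/2}\|C(\Psi)\|_F\le C_0\bigl(\ee|\nabla\Psi(Z)|^8\bigr)^{1/4}.
\]
\end{lmm}
\begin{proof}
The vector $(\Psi(z(i)))_{i\le n}$ is an odd function of $g$, so it has mean zero. Let $T$ be its Jacobian matrix. The Gaussian Poincar\'e inequality gives $0\preceq C(\Psi)\preceq\ee\, TT^{\mathsf T}$, and hence $\|C(\Psi)\|_F^2\le\ee\|TT^{\mathsf T}\|_F^2$. Put
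\[
\gamma_{ij}:=\sum_{\tau,\kappa}\ip{\nabla z_\tau(i)}{\nabla z_\kappa(j)}^2,
\]
where $\tau$ and $\kappa$ index the coordinates of $Z$. This is symmetric in $i$ and $j$, and
\[
(TT^{\mathsf T})_{ij}^2\le|\nabla\Psi(z(i))|^2\,|\nabla\Psi(z(j))|^2\,\gamma_{ij}.
\]
Therefore, by the Cauchy--Schwarz inequality and Lemma \ref{moments}(c),
\[
\|C(\Psi)\|_F^2\le\sum_{i\in V}\ee\Bigl(|\nabla\Psi(z(i))|^4\sum_j\gamma_{ij}\Bigr)\le C\sqrt n\Bigl(\sum_{i\in V}\ee|\nabla\Psi(z(i))|^8\Bigr)^{1/2}.
\]
By Lemma \ref{moments}(a), if $i$ is uniform in $V$, then all moments of $z(i)$ converge to those of the Gaussian vector $Z$. So the expectation of any continuous function of polynomial growth converges as well. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{detthm}]
Let $P$ be an odd polynomial in $Z$, and write $P(Z)=\sum_\tau c_\tau Y_\tau$, a finite sum. Put $w(i)=P(z(i))$ and $w'=\sum_\tau c_\tau y_\tau$. By parts (a) and (d) of Lemma \ref{moments}, $\ee|w-w'|^2=o(n)$ and $\ee|M(w+w')|^2=O(n)$. So by part (b),
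\begin{equation}\label{energy}
\ip{M}{C(P)}=\ee\ip{w'}{Mw'}+o(n)=2\ip{P}{SP}\sum_ir_i+o(n).
\end{equation}

Polynomials are dense in the Gaussian Sobolev space $W^{1,8}$. Given $\eta\in(0,1)$, we can therefore choose an odd $P$ such that $\Psi:=F-P$ has norm at most $\eta$ in this space. We have
\[
C(F)-C(P)=\tfrac12C(\eta^{1/2}F+\eta^{-1/2}\Psi)-\tfrac12C(\eta^{1/2}F-\eta^{-1/2}\Psi)-C(\Psi).
\]
By Lemma \ref{cov}, this has Frobenius norm at most $C\eta\sqrt n$ for large $n$, where $C$ does not depend on $\eta$. Also $\|M\|_F\le\sqrt n/\delta$. Letting $\eta\to0$, we see that the two ends of \eqref{energy} remain equal with $F$ in place of $P$.

Finally, let $\sigma_i=F(z(i))\in[-1,1]$. By Lemma \ref{cov}, $\|C(F)\|_F=O(\sqrt n)$. Hence
\[
\ee\ip{\sigma}{B\sigma}\ge\ip{M}{C(F)}-\|B-M\|_F\|C(F)\|_F\ge2(P_*-\ep)\sum_ir_i-o(n).
\]
Since $\ep$ is arbitrary, this completes the proof.
\end{proof}

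\section{Proof of Theorem \ref{degthm}}
Suppose that the theorem fails. Then along a subsequence, the set $\mf_n$ of graphs with
\begin{equation}\label{bad}
\surp(G)<\frac{P_*}2\sum_v\sqrt{d_v}-\ep\sqrt{mn}
\end{equation}
has probability greater than $e^{-Km}$. Fix a small $\eta>0$. For $\gamma<1/3$, the probability that some set of at most $\gamma n$ vertices meets at least $\eta m$ edges of $G(n,m)$ is at most $2^n2^m(3\gamma)^{\eta m}$. Fix $\gamma>0$ so that this is at most $e^{-2Km}$, and remove all such graphs from $\mf_n$. Apply Theorem \ref{regthm} to what remains. This gives a graph $G$ with adjacency matrix $A$, and a treelike $M$, such that $\|d^{-1/2}A-M\|_F=o(\sqrt n)$. In particular, $\|M\|_F^2=n+o(n)$.

We now delete indices, meaning that we set the corresponding rows and columns of $M$ to zero. First delete all indices whose rows have squared length greater than $2/\gamma$. There are at most $\gamma n$ of them. They meet fewer than $\eta m$ edges of $G$, so the deleted part of $M$ has Frobenius norm at most $\sqrt{\eta n}+o(\sqrt n)$. Next, as long as some remaining index has a row of squared length less than $\eta$, delete it. This removes a part of Frobenius norm at most $\sqrt{2\eta n}$.

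Let $M'$ be the resulting matrix, and let $r_i$ be the lengths of its rows. The sequence $M'$ is treelike, since deletions can be absorbed into the weights in \eqref{injdef}. Each $r_i^2$ is zero or lies in $[\eta,2/\gamma]$. For large $n$,
\[
\sum_i\bigl|r_i-\sqrt{d_i/d}\bigr|\le\sqrt n\,\|M'-d^{-1/2}A\|_F\le3\sqrt\eta\,n.
\]
Let $A'$ be obtained from $A$ by deleting the same indices. Apply Theorem \ref{detthm} to $-M'$, with $B=-d^{-1/2}A'$. In \eqref{surpdef} we may take $\sigma$ to vanish at the deleted indices, so
\[
\surp(G)\ge\frac{\sqrt d}4\Bigl(2P_*\sum_ir_i-o(n)\Bigr)\ge\frac{P_*}2\sum_v\sqrt{d_v}-2\sqrt\eta\,n\sqrt d
\]
for large $n$. Since $n\sqrt d=\sqrt{2mn}$, this contradicts \eqref{bad} when $\eta$ is small. \qed

\section{Proof of Theorem \ref{mainthm}}
Define
\[
n_0:=\frac{2s^2}{P_*^2m},\qquad p_0:=\frac{2m}{n_0^2},\qquad\Lambda(m,s):=m\log\frac e{p_0}=m\log\frac{2es^4}{P_*^4m^3}.
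\]
Thus $s$ is the typical surplus of a graph with $m$ edges on $n_0$ vertices. The hypotheses of Theorem \ref{mainthm} say that $n_0\le n\ll m$ and $p_0\to0$. In particular $m\ll n^2$, so that $\log\binom Nm=m\log(en^2/2m)+o(m)$. Let $\nu(n,m,s)$ be the number of graphs on $[n]$ with $m$ edges and surplus at most $s$. Since $n_0/n=(s/s_*)^2$, the theorem is equivalent to
\begin{equation}\label{target}
\log\nu(n,m,s)=\Lambda(m,s)+o(m).
\end{equation}

The lower bound follows from a standard application of the Lindeberg method; see \cite{ch, dms}. We include the proof to cover all degrees.

\begin{lmm}\label{typical}
If $n\ll m\ll n^2$, then $\ee\surp(G(n,m))\le(1+o(1))s_*$.
\end{lmm}
\begin{proof}
Let $p=m/N$. One edge changes the surplus by at most $1/2$, so we may replace $G(n,m)$ by $G(n,p)$ at a cost of $O(\sqrt m)$. Let $X_{uv}$ be the edge indicators, and put $\zeta_{uv}=(p-X_{uv})/\sqrt{p(1-p)}$. Since $\sum_{u<v}\sigma_u\sigma_v\ge-n/2$,
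\[
\surp(G(n,p))\le\frac{\sqrt{np}}2\max_{\sigma\in\{-1,1\}^n}Q(\sigma)+\frac{np}4,\quad\text{where } Q(\sigma):=\frac1{\sqrt n}\sum_{u<v}\zeta_{uv}\sigma_u\sigma_v.
\]
The function $\beta^{-1}\log\sum_\sigma e^{\beta Q(\sigma)}$ is within $n/\beta$ of the maximum. Its third derivative in each $\zeta_{uv}$ is $O(\beta^2n^{-3/2})$, and $\ee|\zeta_{uv}|^3=O(p^{-1/2})$. Replacing the $\zeta_{uv}$ by standard Gaussians, one at a time, changes its expectation by $O(\beta^2\sqrt{n/p})=o(n)$ for fixed $\beta$. Letting $\beta\to\infty$ and using \eqref{pstar}, we get $\ee\max Q\le(P_*+o(1))n$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{mainthm}]
Fix $\ep\in(0,1)$ and let $n_1=\lfloor(1-\ep)n_0\rfloor$, so that $n_1\ll m\ll n_1^2$. By Lemma \ref{typical} and Markov's inequality, $\pp(\surp(G(n_1,m))\le s)$ is bounded away from zero. Adding isolated vertices does not change the surplus. Therefore
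\[
\log\nu(n,m,s)\ge m\log\frac{en_1^2}{2m}-o(m)=\Lambda(m,s)+2m\log(1-\ep)-o(m).
\]
Now let $\ep\to0$.
\end{proof}

Next we prove the upper bound when $s$ is comparable to $s_*$. Write $\ent$ for Shannon entropy.

\begin{lmm}\label{bounded}
If $n\ll m\ll n^2$ and $s\ge c\sqrt{mn}$ for a fixed $c>0$, then $\log\nu(n,m,s)\le\Lambda(m,s)+o(m)$.
\end{lmm}
\begin{proof}
The number of degree sequences is at most $\binom{2m+n}n=e^{o(m)}$. Fix one, and let $\pi_v=d_v/2m$. Ordering and orienting the edges of a graph produces a word of length $2m$ in which each $v$ occurs $d_v$ times. So the number of graphs with these degrees is at most
\begin{equation}\label{words}
\frac{(2m)!}{2^m\,m!\prod_vd_v!}\le\Bigl(\frac{e^{1+2\ent(\pi)}}{2m}\Bigr)^m.
\end{equation}
Fix $\ep>0$. By Theorem \ref{degthm} with a large $K$, all but at most $e^{\Lambda(m,s)-m}$ of the graphs with surplus at most $s$ satisfy $\sum_v\sqrt{d_v}\le(1+\ep)2s/P_*$. Equivalently,
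\begin{equation}\label{renyi}
\sum_v\sqrt{\pi_v}\le(1+\ep)\sqrt{n_0}.
\end{equation}
By Jensen's inequality, $\ent(\pi)\le2\log\sum_v\sqrt{\pi_v}$. So under \eqref{renyi}, the bound \eqref{words} is at most $(1+\ep)^{4m}e^{\Lambda(m,s)}$. Now let $\ep\to0$.
\end{proof}

To handle smaller $s$, we show that an edge at a vertex of degree $D$ either is predictable or contributes about $D^{-1/2}$ to the surplus.

Let $G$ be any random graph on $[n]$ with a fixed degree sequence and $m$ edges, and let $X_{vw}$ be its edge indicators. Fix $k\le n$. Reveal the $X_{vw}$ with $v<w$ and $v\le k$ in increasing order of $w$, and for equal $w$ in increasing order of $v$. Let $q_{vw}$ be the conditional probability that $X_{vw}=1$, given the indicators revealed before it.

\begin{lmm}\label{riesz}
Let $T\subseteq[k]$ be a set of vertices of degree at most $D$, and let $0<a\le1/2$. Then
\[
\ee\sum_{v\in T}\sum_{w>v}X_{vw}1_{\{q_{vw}\le a\}}\le72\sqrt D\;\ee\surp(G)+2am.
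\]
\end{lmm}
\begin{proof}
We may assume that $D\ge1$. For $v\in T$ and $w>v$, let $\chi_{vw}$ be the indicator of the event that $q_{vw}\le a$ and $\sum_{v<w'<w}q_{vw'}\le d_v/a$. It is determined before $X_{vw}$ is revealed. By Markov's inequality, $\sum_{w>v}q_{vw}$ exceeds $d_v/a$ with probability at most $a$. So replacing $1_{\{q_{vw}\le a\}}$ by $\chi_{vw}$ lowers the left side by at most $\sum_vad_v\le2am$. Put $\xi_{vw}:=\chi_{vw}(X_{vw}-q_{vw})$. Then
\[
\sum_{w>v}\xi_{vw}^2\le d_v+a\sum_{w>v}\chi_{vw}q_{vw}\le 2d_v+a^2\le3D.
\]

Independently of $G$, let $R$ be a uniformly random subset of $[n]$, and let $\omega_1,\ldots,\omega_n$ be independent random signs. Put $\sigma_w=\omega_w$ for $w\in R$. For $v\in T\setminus R$, use the Riesz product
\[
\sigma_v:=-e^{-3/2}\operatorname{Im}\prod_{w\in R,\ w>v}\Bigl(1+\frac{\mathrm i\,\xi_{vw}\omega_w}{\sqrt D}\Bigr),
\]
where $\mathrm i=\sqrt{-1}$. Put $\sigma_v=0$ for all other $v$. The product has modulus at most $e^{3/2}$, so $\sigma\in[-1,1]^n$. We compute the expectation of $\sum_{u<v}X_{uv}\sigma_u\sigma_v$ given $R$.

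Pairs inside $R$ contribute zero. Next let $u<v$ both lie in $T\setminus R$. The average of $\sigma_u\sigma_v$ over the signs is a linear combination of the products $\prod_{w\in W}\xi_{uw}\xi_{vw}$, where $W\subseteq R$ is a set of odd size whose elements exceed $v$. In such a product, the factor $\xi_{vw}$ with $w=\max W$ is revealed after all the other factors and after $X_{uv}$, and it has conditional mean zero. So these pairs also contribute zero. Finally, for $v\in T\setminus R$ and $w\in R$, the average of $\sigma_v\sigma_w$ over the signs is $-e^{-3/2}\xi_{vw}/\sqrt D$ if $w>v$, and zero otherwise. Averaging over $R$ and using \eqref{surpdef}, we get
\[
\ee\surp(G)\ge\frac{e^{-3/2}}{8\sqrt D}\sum_{v\in T}\sum_{w>v}\ee\, X_{vw}\xi_{vw}.
\]
Since $X_{vw}\xi_{vw}\ge X_{vw}\chi_{vw}/2$ and $16e^{3/2}<72$, the lemma follows.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{mainthm}]
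Fix $L\ge2$. Given a graph, let $U$ be the set of vertices of degree greater than $m/(Ln_0)$, so that $|U|\le2Ln_0$. Let $m'$ be the number of edges inside $U$. Classify the graphs counted by $\nu(n,m,s)$ according to their degree sequence and the value of $m'$. There are $e^{o(m)}$ classes. Let $G$ be uniform on a largest class. Relabel the vertices so that the degrees are nondecreasing, and let $[k]$ be the complement of $U$. Call a pair \emph{outer} if it meets $[k]$, and reveal the outer pairs as in Lemma \ref{riesz}. A Bernoulli variable with mean $q$ has entropy at most $q\log(e/q)$. So by the chain rule,
\begin{equation}\label{split}
\log\nu(n,m,s)\le\ent(G[U])+\ee\sum_{vw\text{ outer}}X_{vw}\log\frac e{q_{vw}}+o(m).
\end{equation}

By \eqref{surpdef}, the induced subgraph $G[U]$ has surplus at most $s$. Hence $\ent(G[U])\le\log\nu(\lceil2Ln_0\rceil,m',s)$. We claim that
\begin{equation}\label{inner}
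\ent(G[U])\le m'\log\frac e{p_0}+3(m-m')+o(m).
\end{equation}
To prove this, we may assume that $m'/m$ converges. If the limit is positive, then Lemma \ref{bounded} applies, and \eqref{inner} follows from
\[
\Lambda(m',s)=m'\log\frac e{p_0}+3m'\log\frac m{m'}\le m'\log\frac e{p_0}+3(m-m').
\]
If the limit is zero, then counting all graphs on $U$ with $m'$ edges gives the bound $m'\log(e/p_0)+m'\log(4L^2m/m')$, and the last term is $o(m)$.

There are exactly $m-m'$ outer edges. So \eqref{split} and \eqref{inner} give
\begin{equation}\label{excess}
\log\nu(n,m,s)\le\Lambda(m,s)+\ee\sum_{vw\text{ outer}}X_{vw}\log\frac{e^3p_0}{q_{vw}}+o(m).
\end{equation}
For $L'\ge L$, let $\ell(L',a)$ be the expected number of edges $vw$ with $v<w$, $d_v\le m/(L'n_0)$ and $q_{vw}\le a$. The expectation in \eqref{excess} is at most
\[
\int_0^\infty\ell(L,e^{3-u}p_0)\,du.
\]
Below, $C$ denotes universal constants. Since $s^2\le mn_0$, Lemma \ref{riesz} gives
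\[
\ell(L',a)\le Cm\bigl((L')^{-1/2}+a\bigr)\qquad\text{for }a\le1/2.
\]
This covers all values of $a$ in the integral when $n$ is large, because $p_0\to0$. An edge that is counted by $\ell(L,a)$ but not by $\ell(L',a)$ has both ends in a fixed set of at most $2L'n_0$ vertices. Therefore
\[
\ell(L,a)\le\ell(L',a)+2a(L'n_0)^2=\ell(L',a)+4(L')^2\frac a{p_0}\,m.
\]
For $u\le4\log L$ use the first of these bounds with $L'=L$. For larger $u$ use both, with $L'=e^{u/4}$. The integral is at most
\[
Cm\Bigl(\frac{\log L}{\sqrt L}+p_0+\int_{4\log L}^\infty(e^{-u/8}+e^{-u/2})\,du\Bigr)\le Cm\Bigl(\frac{\log L}{\sqrt L}+p_0\Bigr).
\]
Substitute this in \eqref{excess}, and let $n\to\infty$ and then $L\to\infty$. This proves \eqref{target}.
\end{proof}

\section{Proofs of Theorems \ref{structthm}, \ref{countthm} and \ref{gnpthm}}

\begin{proof}[Proof of Theorem \ref{structthm}]
Take $s=xs_*$, so that $n_0=x^2n$, and let $\pi_v=d_v/2m$. Fix $\ep>0$. By \eqref{words}, at most $e^{\Lambda(m,s)-2\ep m+o(m)}$ graphs have $\ent(\pi)\le\log n_0-\ep$. At most $e^{\Lambda(m,s)-m}$ graphs with surplus at most $s$ violate \eqref{renyi}. By \eqref{target}, both sets have conditional probability $o(1)$. So with conditional probability tending to one,
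\[
\ent(\pi)\ge\log n_0-o(1)\qquad\text{and}\qquad\sum_v\sqrt{\pi_v}\le(1+o(1))\sqrt{n_0}.
\]
For such a graph, draw $v$ from $\pi$ and let $Y=(n_0\pi_v)^{-1/2}$. The two inequalities say that $\ee\log Y\ge-o(1)$ and $\ee Y\le1+o(1)$. Hence $\ee(Y-1-\log Y)\to0$, and $Y\to1$ in probability. Thus there is a set of $\pi$-measure $1-o(1)$ on which $\pi_v=(1+o(1))/n_0$ uniformly. This set has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{countthm}]
A graph with no isolated vertices and surplus at most $s$ has at most $6s$ vertices \cite{egk}. Let $n=\lceil6s\rceil$. Then $n\ll m$ and $s\le s_*$ for large $m$, so \eqref{target} holds. After adding isolated vertices, each isomorphism class accounts for at least one and at most $n!$ of the graphs counted by $\nu(n,m,s)$. Since $s\ll m/\log m$, we have $n!=e^{o(m)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gnpthm}]
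Let $m=Np$. Uniformly for $\theta$ in compact subsets of $(0,\infty)$ with $\theta m$ an integer, the graph $G(n,p)$ has exactly $\theta m$ edges with probability
\[
\exp\bigl(-m(\theta\log\theta-\theta+1)+o(m)\bigr).
\]
Given this event it is distributed as $G(n,\theta m)$, and the threshold in the theorem is asymptotic to $x/\sqrt\theta$ times the corresponding value of $s_*$. By Theorem \ref{mainthm} and monotonicity in $s$, the conditional probability of the lower tail is
\[
\exp\bigl(-2\theta m\max\{0,\log(\theta/x^2)\}+o(m)\bigr).
\]
This is also uniform on compact sets, since Theorem \ref{mainthm} holds along every sequence. By Chernoff's bound, the range $\theta\notin[\ep,1/\ep]$ has probability at most $e^{-(1-\ep')m}$, where $\ep'\to0$ as $\ep\to0$. So the rate is the minimum over $\theta>0$ of
\[
\theta\log\theta-\theta+1+2\theta\max\{0,\log(\theta/x^2)\},
\]
provided that this minimum is less than $1$. The function is decreasing on $(0,x^2]$. On $[x^2,\infty)$ it agrees with the convex function $3\theta\log\theta-4\theta\log x-\theta+1$. The latter has its minimum at $\theta_*=e^{-2/3}x^{4/3}$, with value $1-3\theta_*$. Finally, $\theta_*\ge x^2$ exactly when $x\le1/e$. For larger $x$ the minimum is attained at $\theta=x^2$. In both cases it equals $J(x)<1$.
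\end{proof}

\end{document}
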